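\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\Fill}{\mathsf{fill}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\unglue}{\mathsf{unglue}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\nabs}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

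\title[Regularity and computation in cubical type theory]
{Regularity is Inconsistent with the Computation Rules of Cubical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubical type theory gives univalence a computational meaning, but its
path types satisfy the computation rule of Martin-L\"of's eliminator
only up to a path.  The missing equation would follow from regularity,
which says that a composition with constant type and constant sides
returns its base.  We prove that regularity cannot be added: with three
universes, or two and the circle, the resulting theory has a path from
$0$ to $1$.  This remains true if the rule for composing in a composite
of types is replaced by any other first-order expression in the
composition operations.  For the original rules much less is already
contradictory: none of the unit, inverse, or associativity laws for
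paths can be made judgmental.
\end{abstract}

\maketitle

\section{Introduction}

In the cubical type theory of Cohen, Coquand, Huber, and
M\"ortberg~\cite{CCHM}, composition is computed by cases on the type.
Huber~\cite{Huber} showed that these rules suffice to evaluate every
closed natural number to a numeral.  Canonicity was later reproved by
sconing~\cite{CHS}, and normalization was established for a Cartesian
variant~\cite{SA}.

One equation of Martin-L\"of type theory is lost on the way.  Path
induction is defined by transport, and transport along a constant line
is not judgmentally the identity, so path induction does not compute on
reflexivity.  The natural remedy is \emph{regularity}:
\begin{equation}\tag{R}
  \comp^i\,A\,[\phi\mapsto u]\,u_0=u_0
  \qquad\text{if $A$ and $u$ do not depend on $i$.}
\end{equation}
An early version of the theory had this equation.  It was dropped after
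Licata noticed a problem with the universe, and Sattler gave a
counterexample to the construction; see~\cite{Swan} for the history.
Whether it can be restored is known as the regularity problem.

Regularity is available if one gives up univalence~\cite{XTT}, or gives
up most of the computation rules for transport~\cite{Isaev}.  The
strongest negative result we know is due to Swan~\cite{Swan}.  He shows
that path types cannot serve as identity types in Orton--Pitts style
models in presheaf assemblies, and gives a related Brouwerian
counterexample.  These are obstructions to certain effective or
constructive models.  They leave open that (R) can simply be added to
the syntax, perhaps after changing the offending rule, with a classical
model to justify it.  We show that it cannot.

\begin{theorem}\label{thm:A}
Consider cubical type theory with regularity, in which composition in a
composite of types is computed by an arbitrary first-order rule
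\textup{(Definition~\ref{def:rule})}.  If $\U:\U'$ are universes, then
the types in $\U$ satisfy equality reflection.  The theory is therefore
inconsistent if it has three nested universes, or two and the circle.
\end{theorem}

A first-order rule is one that can be written with systems and
compositions in the component types.  The rule of~\cite{CCHM} is an
example.  For that rule we do not need full regularity.

\begin{theorem}\label{thm:B}
The theory of~\cite{CCHM} with three nested universes, or with two and
the circle, becomes inconsistent when any one of the following is added
as a judgmental equality at all types:
\begin{enumerate}
\item $\refl\cdot\refl=\refl$, and hence any unit or inverse law for
  path composition, or $\ap\,f\,(p\cdot p')=\ap\,f\,p\cdot\ap\,f\,p'$;
\item associativity of path composition;
\item $\mathsf{ua}(\mathrm{id})=\refl$;
\item the computation rule for the path induction defined
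  in~\cite{CCHM}.
\end{enumerate}
With one universe and the circle, as in~\cite{Huber}, each of these
extensions is inconsistent or has undecidable judgmental equality.
\end{theorem}

The idea of both proofs is this.  Composition in a $\Glue$-type uses
the proof that a map is an equivalence, and we are free to choose that
proof.  So we can build a line of types along which composition runs
through a null-homotopic loop of our choice.  The new equations force
certain compositions to be independent of that loop.  But a
null-homotopic loop is not judgmentally trivial, and the difference can
be observed.  For Theorem~\ref{thm:A} we observe it with a loop in the
universe along which transport is a constant function.  A labelling
argument shows that no first-order rule can avoid this loop.  For
Theorem~\ref{thm:B} we count how often the loop is traversed.

Section~\ref{sec:rules} recalls the composition rules and defines
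first-order rules.  Sections~\ref{sec:reg} and~\ref{sec:laws} prove the
two theorems and are independent of each other.  The last section says
what the theorems leave open.  We presuppose the definitions
of~\cite{CCHM} and the elementary path algebra of~\cite{HoTT}.

\section{Composition Rules}\label{sec:rules}

We write $=$ for judgmental equality, and $a\sim b$ when we have
constructed a path from $a$ to $b$.  Dependent path types are allowed,
as in~\cite[Section~5]{Huber}.  Universes are univalent and closed
under the type formers.  A theory is \emph{inconsistent} if
$\Path\,\N\,0\,1$ has a closed element.

We write $\hcomp$ for a composition whose type does not depend on the
bound name.  Transport is $\tr^i\,X\,x=\comp^i\,X\,[]\,x$, and $\tau_X$
is transport along the constant line at $X$.  Paths are composed by
\[
  p\cdot p'=\nabs m\,\hcomp^i\,[(m=0)\mapsto p\,0,\ (m=1)\mapsto p'\,i]\,(p\,m).
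\]
The first component of a composition in a $\Sigma$-type is the
composition of the first components.

We use the following facts about the interval and the face lattice in
contexts without restrictions.
\begin{itemize}
\item If $\phi\lor\psi=1$, then $\phi=1$ or $\psi=1$.  The formula
  $(r=1)$ is true only if $r$ is $1$.
\item The lattice $\FF(k)$ on one name consists of $0$, $(k=0)$,
  $(k=1)$, $(k=0)\lor(k=1)$, and $1$.
\item The only interval expressions in one name $s$ with distinct
  endpoints are $s$ and $1-s$.
\end{itemize}

\subsection{Glue types}
Let $B=\Glue\,[\phi\mapsto(T,w)]\,A$ depend on $j$, and put
$\delta=\forall j.\phi$.  The rule of~\cite{CCHM}, with the auxiliary
operations unfolded, reads
$\comp^j\,B\,[\psi\mapsto u]\,u_0=\glue\,[\phi(j1)\mapsto t_1]\,a_1$,
where
\begin{equation}\label{eq:glue}
\begin{aligned}
a_1'&=\comp^j\,A\,[\psi\mapsto\unglue\,u]\,(\unglue\,u_0)\\
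t_1'&=\comp^j\,T\,[\psi\mapsto u]\,u_0&&\text{on }\delta\\
\omega&=\nabs k\,\comp^j\,A\,[\psi\lor(k=1)\mapsto w.1\,\tilde u]\,
        (w(j0).1\,u_0)&&\text{on }\delta\\
(t_1,\alpha)&=\hcomp^l\,[\delta\mapsto C\,(t_1',\omega)\,l,\
        \psi\mapsto C\,(u(j1),\refl)\,l]\,z&&\text{on }\phi(j1)\\
a_1&=\hcomp^k\,[\phi(j1)\mapsto\alpha\,k,\
        \psi\mapsto(\unglue\,u)(j1)]\,a_1'.
\end{aligned}
\end{equation}
Here $\tilde u=\Fill^j\,T\,[\psi\mapsto u]\,u_0$, and
$(z,C)=w(j1).2\,a_1'$ are the center and the contraction of the fiber
$(x:T(j1))\times\Path\,A(j1)\,a_1'\,(w(j1).1\,x)$.

In Theorem~\ref{thm:A} only the shape of $t_1$ matters.  We may
therefore weaken~\eqref{eq:glue} to the following assumption.
\begin{itemize}
\item[(G)] Composition in $\Glue$-types is given by~\eqref{eq:glue},
  except that $a_1'$, $\omega$, $a_1$, and the path paired with $u(j1)$
  may be replaced by any well-typed terms.
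\end{itemize}

\begin{lemma}\label{lem:wc}
Assume \textup{(G)}.  Given $t_0:T$ and $c:(x:T)\to\Path\,T\,t_0\,x$,
not depending on $j$, there is $w_c:\Equiv\,T\,T$ such that whenever
$\phi(j1)=1$,
\begin{multline*}
\comp^j\,(\Glue\,[\phi\mapsto(T,w_c)]\,T)\,[\psi\mapsto u]\,u_0\\
=\hcomp^l\,[\delta\mapsto c\,t_1'\,l,\ \psi\mapsto c\,(u(j1))\,l]\,t_0,
\end{multline*}
where $t_1'=\hcomp^j\,[\psi\mapsto u]\,u_0$ on $\delta$.
\end{lemma}
\begin{proof}
Take the identity as underlying map.  The path types of $T$ are
contractible.  Hence in each fiber we can choose a center with first
component $t_0$, and a path from this center to $(x,\beta)$ with first
component $c\,x$.  As $\phi(j1)=1$, the composition equals $t_1$.  Take
first components in the fourth line of~\eqref{eq:glue}.
\end{proof}

\subsection{Composites of types}
Let $S$ be a line of types in direction $i$, defined on $\phi$, with
$S(i1)=A$.  The \emph{composite}
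\[
  H=\comp^i\,\U\,[\phi\mapsto S(i/1-i)]\,A
\]
equals $S(i0)$ on $\phi$.  We assume that it comes with a map
$\out:H\to A$, equal to $\tr^i\,S$ on $\phi$, and with a constructor
$\inn\,[\phi\mapsto t]\,a:H$ for $t:S(i0)$ on $\phi$ and $a:A$
extending $\tr^i\,S\,t$.  The constructor equals $t$ on $\phi$, and
$\out\,(\inn\,[\phi\mapsto t]\,a)=a$.  In~\cite{CCHM} the composite is
a $\Glue$-type and these operations are $\unglue$ and $\glue$.  We also
allow it to be a separate type former.

Consider a composition $\comp^j\,H\,[\psi\mapsto u]\,u_0$, where now
$A$, $\phi$, and $S$ depend on $j$.  Write $S(r_1,r_2)$ for
$S(i/r_1,j/r_2)$, and put $S(1,r_2)=A(r_2)$.  This type is defined on
$(r_1=1)\lor\phi(r_2)$.

\emph{First-order expressions} live in contexts of names and
restrictions, have sorts $S(r_1,r_2)$, and are generated by:
\begin{enumerate}
\item the \emph{inputs} $\out\,u_0:S(1,0)$ and $u_0:S(0,0)$, the latter
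  on $\phi(0)$; and likewise $\out\,u(r):S(1,r)$ on $\psi$ and
  $u(r):S(0,r)$ on $\psi\land\phi(r)$;
\item systems of expressions;
\item $\comp^s\,S(\gamma_1,\gamma_2)\,[\theta\mapsto e]\,e_0$, for any
  interval expressions $\gamma_1,\gamma_2$, which may contain $s$.
\end{enumerate}
Face formulas may be built from names, $\psi$, and instances of $\phi$
using $\land$, $\lor$, and $\forall$.

The \emph{first-order equations} are the rules for systems and
restrictions, the boundary equation of $\comp$, the instances of (R) in
which $\gamma_1,\gamma_2$ do not contain $s$, and the relations between
the inputs.  These relations are $u(0)=u_0$ on $\psi$, and
$\out=\tr^i\,S$ on $\phi$.

\begin{definition}\label{def:rule}
A \emph{first-order rule} is an equation
\[
  \comp^j\,H\,[\psi\mapsto u]\,u_0=\inn\,[\phi(1)\mapsto t_1]\,a_1,
\]
where $t_1$ and $a_1$ are first-order expressions that are well typed
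by the first-order equations, and for which these equations prove
\begin{align*}
a_1&=\tr^i\,S(i,1)\,t_1&&\text{on }\phi(1),\\
t_1&=\comp^j\,S(0,j)\,[\psi\mapsto u]\,u_0&&\text{on }\forall j.\phi.
\end{align*}
\end{definition}

The first condition makes the right-hand side well typed.  The second
makes it agree with composition in $S(0,j)$ where $H$ is that type.  We
do not ask the rule to be compatible with regularity in any way.

The rule of~\cite{CCHM} is first-order.  Its equivalence
$\mathsf{equiv}^i\,S$ is built from compositions along $S$, and the
composition in a fiber in~\eqref{eq:glue} unfolds by the rules for
$\Sigma$- and path types.

\section{Regularity}\label{sec:reg}

In this section we assume (R), (G), and a first-order rule for
composites in the universes $\U:\U'$.  We work in a context containing
a type $K:\U$ and a proof that it is contractible.  The goal is to show
that any two elements of $K$ are judgmentally equal.

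\subsection{Forgetful lines}
Call a line of types $X$ in direction $k$ \emph{forgetful} if
$\tr^k\,X\,x=\tr^k\,X\,x'$ for distinct variables $x,x'$, and the same
holds for the reversed line.

\begin{lemma}\label{lem:forget}
Let $1\neq\theta\in\FF(k)$ and $X=\comp^i\,\U\,[\theta\mapsto E]\,A$.
Suppose that the base $A$ is forgetful as a line in $k$, or that one of
the sides $E(kb)$, for $(k=b)\le\theta$, is forgetful as a line in $i$.
Then $X$ is forgetful.
\end{lemma}
\begin{proof}
The reverse of $X$ has the same form, so we only consider
$\tr^k\,X\,x$.  Apply the rule with $\phi=\theta$ and $\psi=0$.  The
result is $t_1$ if $\theta(k1)=1$, and $\inn\,[]\,a_1$ otherwise.

The expression $t_1$ or $a_1$ has no free names, so its outermost face
formulas are $0$ or $1$.  A system thus equals one of its branches, a
composition with a true face equals the end of its side, and any other
composition is a transport.  By induction the expression equals a chain
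of transports applied to an input.  If the side $k=0$ is present, the
input $\out\,x$ is itself the transport of $x$ along that side.

Each line $(\gamma_1,\gamma_2)$ in the chain has $\gamma_1=1$, or has
$\gamma_2=b$ for a side $b$ that is present.  So the chain is a walk in
the graph
\[
  S(0,0)\ \text{---}\ S(1,0)\ \text{---}\ S(1,1)\ \text{---}\ S(0,1),
\]
where an outer edge is omitted if the corresponding side is absent.
The walk goes from one end of the graph to the other and hence crosses
every edge.  An edge can only be crossed with the parametrization $s$
or $1-s$.  One of the transports in the chain therefore forgets its
argument.
\end{proof}

\subsection{A test line}
Let $w:\Equiv\,K\,K$ be given by Lemma~\ref{lem:wc} and put
\[
  \kappa=\nabs k\,\Glue\,[(k=0)\lor(k=1)\mapsto(K,w)]\,K.
\]
By that lemma and (R), transport along $\kappa$ sends every element to
the center of $K$.  As $\kappa$ is its own reverse, it is forgetful.
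By univalence $\Path\,\U\,K\,K$ is contractible, so $\kappa$ is
null-homotopic.  Hence there is a loop $\ell$ with first component
$\kappa$ at the point $t_0=(K,\refl)$ of
\[
  T=(X:\U)\times\Path\,\U\,K\,X\ :\ \U'.
\]
We use two contractions of $T$ with center $t_0$:
\[
  \std\,(X,p)=\nabs l\,(p\,l,\nabs n\,p\,(l\land n)),
  \qquad c\,z=\ell\cdot\std\,z.
\]
We have $\std\,t_0=\refl$, and so $c\,t_0=\ell$ by (R).  Define
\[
  L(j)=\Glue\,[(j=1)\mapsto(T,w_c)]\,T,
\]
and define $L_{\std}$ in the same way from $w_{\std}$.  Both lines
start at $\Glue\,[]\,T$ and end at $T$.  By Lemma~\ref{lem:wc} and (R),
transport along either of them sends every element to $t_0$.

From now on an \emph{expression} is a first-order expression over a
total square $S(i,j)$ with a single input $y:S(0,0)$.  It has two
\emph{instances}, both with $y=\glue\,[]\,t_0$:
\[
  \text{instance 1:}\quad S(i,j)=L(i),\qquad\qquad
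  \text{instance 2:}\quad S(i,j)=L(j).
\]
We write $e^a$ for the term denoted by $e$ in instance $a$.  If $e$ has
sort $S(r_1,r_2)$ with $r_a=1$, then $e^a:T$.  For
$e=\comp^s\,S(\gamma_1,\gamma_2)\,[\theta\mapsto u]\,u_0$ of such a
sort, put $\delta_a=\forall s.(\gamma_a=1)$.  Lemma~\ref{lem:wc} gives
\begin{equation}\label{eq:L}
  e^a=\hcomp^l\,\bigl[\delta_a\mapsto
  c\,(\hcomp^s\,[\theta\mapsto u^a]\,u_0^a)\,l,\
  \theta\mapsto c\,(u^a(s1))\,l\bigr]\,t_0.
\end{equation}

\begin{lemma}\label{lem:points}
Let $e$ have sort $S(r_1,r_2)$ with $r_a=1$.
\begin{enumerate}
\item If $e$ has no free names, then $e^a=t_0$.
\item If $L_{\std}$ is used in place of $L$, then $e^a=t_0$ in any
  context of names and restrictions.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the size of $e$, which is not affected by substituting
for names.  The input $y$ has such a sort only under a false
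restriction, and systems are handled branch by branch.  Let $e$ be a
composition.

(1) If $\theta=1$, then $e^a=u^a(s1)$.  If $\theta=0$ and $\delta_a=1$,
then $e^a=u_0^a$ by (R).  In both cases the induction hypothesis
applies.  If $\theta=\delta_a=0$, then $e^a=t_0$ by~\eqref{eq:L} and
(R).

(2) By the induction hypothesis and (R), both arguments of the
contraction in~\eqref{eq:L} equal $t_0$ on their faces.  Since
$\std\,t_0=\refl$, another use of (R) gives $e^a=t_0$.
\end{proof}

\subsection{The path computed by the rule}
For a name $m$, consider the composite $H(j,m)$ with base $S(1,j)$ and
the single side $S(i,j)$ on $\phi=(m=1)$.  Put
\[
  x=\inn\,[(m=1)\mapsto y]\,(\tr^i\,S(i,0)\,y)\ :\ H(0,m).
\]
Apply the rule to $\tr^j\,H\,x$ and call the resulting $a_1$ by the
name $P$.  The inputs of the rule are $\out\,x=\tr^i\,S(i,0)\,y$, and
$x=y$ on $m=1$.  So $P$ is an expression of sort $S(1,1)$ in the one
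name $m$, and in each instance
\[
  P=\out\,(\tr^j\,H\,x).
\]

\begin{lemma}\label{lem:const}
$P^1=t_0$ and $P^2=t_0$.
\end{lemma}
\begin{proof}
In instance 1 the type $H$ does not depend on $j$.  By (R),
$P^1=\out\,x=\tr^i\,L(i)\,y=t_0$.

In instance 2 the side of $H$ does not depend on $i$, so $H=L(j)$ by
(R) in $\U'$.  Hence $\tr^j\,H\,x=t_0$ and $P^2=\out\,t_0$.  This
$\out$ belongs to the composite $\comp^i\,\U'\,[(m=1)\mapsto T]\,T$,
which does not mention the contraction.  The same calculation with
$L_{\std}$ thus yields the same term $\out\,t_0$.  For $L_{\std}$ the
result is $t_0$ by Lemma~\ref{lem:points}(2).
\end{proof}

\subsection{Labels}
We now show that $P$ has to pass through $\ell$ in one of the two
instances.  To do so we record from which direction an element last
arrived at the corner $(1,1)$.

A \emph{vertex} of a context is an assignment of $0$ or $1$ to its
names that satisfies its restrictions.  To an expression of sort
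$S(r_1,r_2)$ and a vertex $v$ with $r_1v=r_2v=1$ we assign a
\emph{label}, which is a non-empty subset of $\{1,2\}$.  The input
needs no label.  A system has the label of a branch that is true at
$v$.  The label of
$\comp^s\,S(\gamma_1,\gamma_2)\,[\theta\mapsto u]\,u_0$ at $v$ is
\begin{itemize}
\item the label of $u$ at $(v,s/1)$, if $\theta v=1$;
\item the label of $u_0$ at $v$, if $\theta v=0$ and
  $\gamma_1v=\gamma_2v=1$ as expressions in $s$;
\item the set $\{a\mid\gamma_av\neq1\}$ otherwise.
\end{itemize}
These clauses commute with substitution for names.  The first validates
the boundary equation.  If $\gamma_1,\gamma_2$ do not contain $s$, the
third does not arise, and the first two validate (R).  So labels form a
model of the first-order equations, and expressions that are equal by
these equations have the same labels.

\begin{lemma}\label{lem:ends}
$P(m1)$ has label $\{1\}$ and $P(m0)$ has label $\{2\}$.
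\end{lemma}
\begin{proof}
By Definition~\ref{def:rule},
$P(m1)=\tr^i\,S(i,1)\,(\tr^j\,S(0,j)\,y)$, which has label $\{1\}$.

At $m=0$ we have $\phi=0$.  Outside false restrictions the rule can
then only use lines with $\gamma_1=1$, and its only input has sort
$S(1,0)$.  When we compute the label, the first two clauses pass to a
subexpression of sort $S(1,1)$.  We must therefore reach the third
clause, which gives $\{2\}$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $e$ be an expression of sort $S(1,1)$ in one name $k$.  If $e(k0)$
and $e(k1)$ have different labels, then the first component of $e^1$ or
of $e^2$ is a forgetful line.
\end{lemma}
\begin{proof}
By induction on the size of $e$.  A system equals one of its branches,
so let $e=\comp^s\,S(\gamma_1,\gamma_2)\,[\theta\mapsto u]\,u_0$.  The
formulas $\theta,\delta_1,\delta_2$ lie in $\FF(k)$.  If $\theta=1$,
apply the induction hypothesis to $u(s1)$.  Assume $\theta\neq1$.

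\emph{Case} $\delta_1=\delta_2=1$.  The base $u_0$ and the sides
$u(kb)$, for $(k=b)\le\theta$, are expressions of sort $S(1,1)$ in one
name.  Put end to end, they lead from the label of $e(k0)$ to the label
of $e(k1)$.  So one of them has different labels at its ends, and by
the induction hypothesis its first component is forgetful in some
instance $a$.  Since $e^a=\hcomp^s\,[\theta\mapsto u^a]\,u_0^a$,
Lemma~\ref{lem:forget} applies to the first component of $e^a$.

\emph{Case} $\delta_a\neq1$ and $\delta_a\lor\theta\neq0$ for some $a$.
Then also $\delta_a\lor\theta\neq1$, so the composition~\eqref{eq:L}
has one or two sides, on faces $k=b$.  Each side is $c\,(e(kb)^a)$, and
$e(kb)^a=t_0$ by Lemma~\ref{lem:points}(1).  So each side is
$c\,t_0=\ell$, whose first component is $\kappa$.
Lemma~\ref{lem:forget} applies again.

\emph{Remaining case.}  Now $\theta=0$, each $\delta_a$ is $0$ or $1$,
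and at least one is $0$.  The quantifier $\forall s$ commutes with
substitution for $k$.  Hence both $e(k0)$ and $e(k1)$ have the label
$\{a\mid\delta_a=0\}$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:ends} and~\ref{lem:key}, the first component of
$P^1$ or $P^2$ is forgetful.  By Lemma~\ref{lem:const} it is the
constant line at $K$.  So for variables $x,x':K$, (R) gives
\[
  x=\tau_K\,x=\tau_K\,x'=x'.
\]
Given $X:\U$ and $p:\Path\,X\,a\,b$, substitute
$(z:X)\times\Path\,X\,a\,z$ for $K$.  We get $(a,\refl)=(b,p)$, so
$a=b$ and $p=\refl$.

If $\U$ contains a smaller universe, apply this to the loop at $\N$
given by the permutation that exchanges $0$ and $1$.  If $\U$ contains
the circle, apply it to the generating loop, and then map the circle to
that loop at $\N$.  Transporting $0$ gives a path from $0$ to $1$ in
both cases.
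\end{proof}

\section{Groupoid Laws}\label{sec:laws}

We now drop (R) and use the rules of~\cite{CCHM} unchanged.  In
particular, $\comp^i\,\U$ is a $\Glue$-type.  Its equivalence
$\mathsf{equiv}^i\,S$ has transport along $S$ as underlying map, and
the centers of its fibers have transport along the reversed line as
first component.

\subsection{Towers}
A \emph{tower} is a term $X:\U,\ m:\mathbb{I}\vdash D(X,m):\U$ of the
following kind.  The tower of \emph{height} $0$ is $X$.  If $D^-$ is a
tower of height $n$, then
\[
  \Glue\,[(m=0)\mapsto(X,e_0(X)),\ (m=1)\mapsto(X,e_1(X))]\,D^-(X,m)
\]
is a tower of height $n+1$, provided that the underlying map of each
$e_b(X):\Equiv\,X\,X$ is a power $\tau_X^k$ with $k\ge0$.  Note that
$D(X,0)=D(X,1)=X$.

\begin{lemma}\label{lem:towers}
Each equation of Theorem~\ref{thm:B} implies that two towers of
different heights are judgmentally equal.
\end{lemma}
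\begin{proof}
Consider the loops at $X:\U$ generated from $\refl$ by
\[
  \iota=\nabs m\,\hcomp^i\,[(m=0)\mapsto\iota_0\,i,\
  (m=1)\mapsto\iota_1\,i]\,(\iota'\,m).
\]
They are closed under reversal.  We show by induction that $\iota\,m$
is a tower and that transport along it, in either direction, is a power
of $\tau_X$.  By the induction hypothesis for $\iota_0$ and $\iota_1$,
the two equivalences of the $\Glue$-type $\iota\,m$ have powers of
$\tau_X$ as underlying maps $f_0,f_1$ and as inverses $g_0,g_1$.  So
$\iota\,m$ is a tower, one higher than $\iota'\,m$.
By~\eqref{eq:glue}, transport along $\iota$ is
$\tau_X\circ g_1\circ\tr\,\iota'\circ f_0$, and symmetrically in the
other direction.

Now $\refl$ has height $0$, the loops $\refl\cdot\refl$ and
$\refl\cdot(\refl\cdot\refl)$ have height $1$, and
$(\refl\cdot\refl)\cdot\refl$ has height $2$.  This settles (1) and
(2); for $\ap$, take $f$ constant.  The loop
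$\mathsf{ua}(\mathrm{id})$ is a tower of height $1$, which settles (3).
Finally, (4) with a constant motive says that $\tau$ is the identity.
At the type $\Path\,\U\,X\,X$ we have $\tau\,\refl=\refl\cdot\refl$, so
(4) implies (1).
\end{proof}

\subsection{Transport in a tower}
Fix $A:\U$.  Let $Q=(y:A)\to\Path\,A\,y\,y$ be the type of
\emph{natural loops}, with $1=\lambda y.\refl$.  Let $q:Q$ and
$\theta:\Path\,Q\,1\,q$.

In a context with a name $m$ we define $w_\theta:\Equiv\,A\,A$.  Its
underlying map is the identity, and the center of the fiber over $y$ is
$(y,\refl)$.  The contraction at $(x,\beta)$ is the composite
\[
  \bigl(\nabs l\,(\theta\,m\,y\,l,\ \nabs n\,\theta\,(m\land n)\,y\,l)\bigr)
  \cdot\bigl(\nabs l\,(\beta\,l,\ \nabs n\,\beta\,(l\land n))\bigr),
\]
whose first component is $\theta\,m\,y\cdot\beta$.  Put
\[
  M(j,m)=\Glue\,[(j=1)\mapsto(A,w_\theta)]\,A,\qquad G=\Glue\,[]\,A.
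\]
So $M(0,m)=G$ and $M(1,m)=A$.  By~\eqref{eq:glue},
\begin{equation}\label{eq:M}
\begin{gathered}
\comp^j\,M\,[\psi\mapsto u]\,u_0
 =\hcomp^l\,[\psi\mapsto(\theta\,m\,y\cdot\refl)\,l]\,y,\\
\text{where }y=\hcomp^j\,[\psi\mapsto\unglue\,u]\,(\unglue\,u_0).
\end{gathered}
\end{equation}
In particular $\tr^j\,M\,u_0=\tau_A^2\,(\unglue\,u_0)$.

The point of the next lemma is that transport in a tower over $M$ sees
the loop $q$ but not its null-homotopy $\theta$.

\begin{lemma}\label{lem:count}
Let $D$ be a tower of height $n$ and $m:\mathbb{I}\vdash x:D(G,m)$.
Put $v_b=\tau_A^2\,(\unglue\,x(mb))$.  There is a term
\[
  q:Q\vdash t_D(q):\Path^m\,D(A,m)\,v_0\,v_1
\]
with the following properties.
\begin{enumerate}
\item For every $\theta:\Path\,Q\,1\,q$ we have
  $\tr^j\,D(M(j,m),m)\,x=t_D(q)\,m$.
\item With $q$ a variable, $t_D(q)\sim t_D(1)\cdot(q\,v_1)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
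By induction on $n$.  For $n=0$ take
$t_D(q)=\nabs m\,\tau_A^2\,(\unglue\,x)$.  Now let $D$ be obtained from
$D^-$, and let $t_{D^-}$ be the term for $D^-$ and $\unglue\,x$.

(1) Apply~\eqref{eq:glue} with $\psi=0$.  The face
$\phi=(m=0)\lor(m=1)$ does not depend on $j$, so $\delta=\phi$ and
$(t_1,\alpha)=(t_1',\omega)$.  The transport is therefore
\begin{equation}\label{eq:tD}
\begin{split}
  \glue\,&[(m=0)\mapsto v_0,\ (m=1)\mapsto v_1]\\
  &\bigl(\hcomp^k\,[(m=0)\mapsto\omega_0\,k,\ (m=1)\mapsto\omega_1\,k]\,
  (t_{D^-}(q)\,m)\bigr).
\end{split}
\end{equation}
Put $q_0=1$ and $q_1=q$.  By~\eqref{eq:M},
\[
  \omega_b=\nabs k\,\hcomp^l\,
  [(k=1)\mapsto(q_b\,(y_b(k1))\cdot\refl)\,l]\,y_b,
\]
where, with $\tilde x_b=\Fill^j\,M(j,b)\,[]\,x(mb)$,
\[
  y_b=\hcomp^j\,[(k=1)\mapsto\unglue\,(e_b(M(j,b)).1\,\tilde x_b)]\,
  \bigl(\unglue\,(e_b(G).1\,x(mb))\bigr).
\]

We claim that $y_b$ equals a term containing neither $\theta$ nor $q$.
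Call $\glue\,[(j=1)\mapsto t]\,a$ \emph{plain} if $t$ and $a$ contain
neither.  When~\eqref{eq:glue} computes $\tilde x_b$, we have
$\delta=0$, and the face $j=0$ of the filler is disjoint from $j=1$.
So only the center of the fiber is used, and $\tilde x_b$ is plain.
When~\eqref{eq:glue} computes $\tau_{M(j,b)}$, we have
$\delta=\phi=(j=1)$, so neither center nor contraction is used.  Thus
$\tau_{M(j,b)}$ preserves plain terms, and so does its power
$e_b(M(j,b)).1$.  This proves the claim.

Hence~\eqref{eq:tD} does not contain $\theta$.  The endpoints of
$\omega_b$ and of $t_{D^-}(q)$ do not depend on $q$.  So~\eqref{eq:tD},
being well typed for $q=1$, is well typed for a variable $q$.  We take
it as $t_D(q)\,m$.

(2) Write $f=e_1(A).1$, which is homotopic to the identity.  Write
$\omega_1^q$ to show the dependence of $\omega_1$ on $q$.  This path
ends at $y_1(k1)=f\,v_1$, and its definition gives
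$\omega_1^q\sim\omega_1^1\cdot q\,(f\,v_1)$.  By~\eqref{eq:tD},
\[
  \unglue\circ t_D(q)\ \sim\
  \omega_0^{-1}\cdot t_{D^-}(q)\cdot\omega_1^q .
\]
A natural loop commutes with every path, by path induction.  So the
induction hypothesis gives
\[
  \unglue\circ t_D(q)\ \sim\
  (\unglue\circ t_D(1))\cdot(q\,(f\,v_1))^n .
\]
Since $f$ is homotopic to the identity,
$q\,(f\,v_1)\sim\ap\,f\,(q\,v_1)$.  The right-hand side is therefore
homotopic to $\unglue\circ(t_D(1)\cdot(q\,v_1)^n)$.  Finally, $\unglue$
is an equivalence for each $m$, so it induces an equivalence of
dependent path types.
\end{proof}

Suppose now that $D=D'$ for towers of heights $n\neq n'$, and let
$a:A$.  By filling, choose $x:D(G,m)$ with $x(m1)=\glue\,[]\,a$.  Then
$v_1=\tau_A^2\,a\sim a$.  The same $x$ serves for both towers, and
composition respects equality of types.  So Lemma~\ref{lem:count}(1)
yields the derived rule
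\begin{equation}\label{eq:reflect}
  \frac{\Gamma\vdash\theta:\Path\,Q\,1\,q}
       {\Gamma\vdash t_D(q)=t_{D'}(q)} .
\end{equation}
The witness $\theta$ does not occur in the conclusion.

\begin{corollary}\label{cor:torsion}
For every $\sigma:\Path\,Q\,1\,1$, the $2$-loop
$\sigma_a=\nabs s\,\sigma\,s\,a$ satisfies
$\sigma_a^n\sim\sigma_a^{n'}$.
\end{corollary}
\begin{proof}
In a context with a name $s$, the path $\nabs r\,\sigma\,(s\land r)$
joins $1$ to $\sigma\,s$.  By~\eqref{eq:reflect}, the loops
$\nabs s\,t_D(\sigma\,s)$ and $\nabs s\,t_{D'}(\sigma\,s)$ are
judgmentally equal.  They are based at $\pi=t_D(1)=t_{D'}(1)$.

The map $\rho\mapsto\pi\cdot\rho$ is an equivalence from the loops at
$v_1$ to the dependent paths from $v_0$ to $v_1$.  By
Lemma~\ref{lem:count}(2), its inverse sends our two loops to conjugates
of $\sigma_{v_1}^n$ and $\sigma_{v_1}^{n'}$.  By the Eckmann--Hilton
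argument the conjugations may be ignored.  Hence
$\sigma_{v_1}^n\sim\sigma_{v_1}^{n'}$, and we transport this along
$v_1\sim a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:towers} we have towers $D=D'$ of heights $n\neq n'$.
Let $\pi$ be a definable permutation of $\N$ with a single, infinite
orbit.  A path from $\pi^n$ to $\pi^{n'}$ yields a path from $0$ to
$1$.

We first need a $1$-type $X_0$ with a natural loop $h_0$ such that
$h_0^n\sim h_0^{n'}$ implies $\pi^n\sim\pi^{n'}$.  The circle with its
rotation is one, in $\U_0$.  Without the circle we follow Kraus and
Sattler~\cite{KS} and take $X_0:\U_1$ to be the type of pairs $(Y,p)$
of a set $Y:\U_0$ and a loop $p$ at $Y$.  The loop $h_0\,(Y,p)$ is
given by $p$, and we evaluate at $(\N,\mathsf{ua}\,\pi)$.

Let $\U_k$ be the universe containing $X_0$.  Let $A:\U_{k+1}$ be the
type of pairs $(X,h)$ of a $1$-type $X:\U_k$ and a natural loop $h$ on
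$X$.  The projection $A\to\U_k$ has sets as fibers.  So by univalence
the $2$-loops of $A$ at $(X,h)$ are equivalent to the natural loops on
$X$, compatibly with composition.  Let $\sigma$ choose at $(X,h)$ the
$2$-loop corresponding to $h$.  Corollary~\ref{cor:torsion} at
$a=(X_0,h_0)$ gives $h_0^n\sim h_0^{n'}$, and the theory is
inconsistent.

For the last claim suppose that there is one universe, containing the
circle, and that the extension is consistent.  Take the circle for $A$
and let $h_0$ be its rotation.  For a program $e$, let $\Gamma_e$
declare a natural number and a proof that it codes a halting run of
$e$.  In $\Gamma_e$ let $q_e$ be $1$ if this run has output $0$, and
$h_0$ otherwise.

If $e$ halts with output $0$, then $q_e\sim1$ in $\Gamma_e$, since
halting runs are provably unique.  So
$\Gamma_e\vdash t_D(q_e)=t_{D'}(q_e)$ by~\eqref{eq:reflect}.  If $e$
halts with output $1$, this equation is not derivable.  Otherwise we
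could substitute the actual run to get $t_D(h_0)=t_{D'}(h_0)$, and
Lemma~\ref{lem:count}(2) would give
$(h_0\,v_1)^n\sim(h_0\,v_1)^{n'}$, contradicting consistency.  These
two sets of programs are recursively inseparable, so judgmental
equality is undecidable.
\end{proof}

\section{Conclusion}

The rules that give cubical type theory canonicity are incompatible
with regularity, and no first-order replacement of the rule for
composites of types removes the conflict.  With the original rules the
usual groupoid laws cannot be made judgmental either.  As the proofs
derive a contradiction inside the theory, they exclude classical models
as well as constructive ones.

These results do not exclude every type theory with canonicity in which
path types are identity types.  Our labelling argument uses that face
formulas speak only about names, and that composition is the only
operation a rule may apply to the component types.  It does not cover
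rules that test whether a line is degenerate, or theories with further
primitive operations on squares and higher cubes.  The contradiction
also concerns the composition operation itself.  It does not affect the
separate identity types of~\cite{CCHM}, or a new eliminator for paths
that is not defined by transport.

We have treated the De Morgan theory, with $\Glue$-types subject to
(G).  We expect similar arguments for the theories with separate
transport and homogeneous composition~\cite{CHM} and for Cartesian
cubical type theory~\cite{ABCFHL}, but have not carried them out.  It
would also be interesting to know whether two distinct formal
composites of paths can ever be identified consistently.
Theorem~\ref{thm:B} rests on a difference in height, and leaves open
the case of composites of equal height.

\end{document}
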